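\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Lin}{\mathrm{L}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Out}{\mathrm{Out}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\begin{document}

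\title[Generation of second maximal subgroups]{A simpler proof of the generation theorem for second maximal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Burness, Liebeck and Shalev states that a second maximal subgroup of a finite almost simple group needs at most $70$ generators, and usually at most $12$, unless it lies in a Borel subgroup in one of three families of rank $1$ groups. We give a shorter proof, in which a few general lemmas take the place of the description of these subgroups and of the machine calculations in sporadic groups. The parabolic case is treated in full, and $70$ is lowered to $42$.
\end{abstract}

\maketitle

\section{Introduction}

Write $d(X)$ for the least size of a generating set of a finite group $X$. Simple groups satisfy $d(X)\leqs 2$, and bounds of this kind persist some way down the subgroup lattice. Burness, Liebeck and Shalev \cite{BLS13} proved that $d(H)\leqs 6$ for every maximal subgroup $H$ of an almost simple group, and Lucchini, Marion and Tracey \cite{LMT} later obtained the optimal bound $5$. The next level was studied in \cite{BLS17}. Our aim is a simpler proof of the main result of that paper, in the following form.

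\begin{theorem}\label{main}
Let $G$ be a finite almost simple group with socle $G_0$, let $H$ be maximal in $G$ and let $M$ be maximal in $H$. Then at least one of the following is true:
\begin{itemize}
\item[(i)] $d(M)\leqs 12$;
\item[(ii)] $d(M)\leqs 42$, $G_0$ is an exceptional group of Lie type and $H$ is parabolic;
\item[(iii)] $G_0$ is $\Lin_2(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, and $H$ is a Borel subgroup.
\end{itemize}
\end{theorem}

In \cite[Theorem 1]{BLS17} the constant in (ii) is $70$, and $M$ is second maximal in the sense that the longest chain from $M$ to $G$ has length $2$. This implies our hypothesis. We also repeat the short argument of \cite{BLS17} that links (iii) with prime numbers.

\begin{corollary}\label{primes}
The second maximal subgroups of almost simple groups have boundedly many generators if and only if there are only finitely many primes $s$ such that $(q^s-1)/(q-1)$ is prime for some prime power $q$.
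\end{corollary}

The proof in \cite{BLS17} describes $M$ for each type of $H$ in turn, and uses {\sc Magma} for the sporadic groups. Recently Medina Capilla \cite{MC} obtained the sharp bound $7$ when $G_0$ is alternating, sporadic or classical and $H$ is not parabolic, by determining the chief factors of $M$ (by computer in the sporadic case). That result is stronger than ours where it applies. She also reports an error in the existing analysis of parabolic subgroups, and announces work on the remaining cases with Thomas and Tracey. Section \ref{s:par} deals with two points not addressed in the arXiv version of \cite{BLS17}: a unipotent radical may be a symmetric, alternating or hermitian square, and the centre of a Levi subgroup may induce very few scalars on it.

We do not need to determine $M$. If $M$ misses a component of $H$, then $d(M)\leqs 12$ by an argument with no case distinctions. Otherwise $M$ contains the product $E(H)$ of the components, and usually $H/E(H)$ has such small Sylow subgroups that nothing more is needed. One further lemma covers the wreath products. The modules that remain are mostly controlled by the observation that an irreducible $H$-module $V$ is generated over $M$ by $[V,g]$, for any $g\in H\setminus M$ acting non-trivially.

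No result of \cite{BLS17} or \cite{MC} is assumed. Like \cite{BLS17}, we rely on the classification of finite simple groups, the standard lists of maximal subgroups, and \cite{BLS13}. Crowns were applied to such questions in \cite{LMT,MC}. Lemma \ref{rank}(i) is a variant of a theorem of Guralnick \cite{Gur} and Lucchini \cite{Luc}, and Lemma \ref{comp} rests on the O'Nan--Scott analysis in \cite{AS}. Lemma \ref{wreath} draws on the use of permutation modules in \cite{BLS17,LMT}, Lemma \ref{irr} is in the spirit of \cite{Asch}, and Lemma \ref{borel} is adapted from \cite{BLS17}.

Our notation follows \cite{Atlas,KL}. The general lemmas are in Section \ref{s:prel}. Sections \ref{s:alt}--\ref{s:exc} apply them to the alternating, sporadic, classical and exceptional groups, and parabolic subgroups are left to Section \ref{s:par}.

\section{Preliminaries}\label{s:prel}

Let $\rk(X)$ be the maximum of $d(Y)$ over the subgroups $Y\leqs X$, and let $s_p(X)$ be the value of $\rk$ on a Sylow $p$-subgroup. Both are subadditive in extensions and do not increase on passing to sections. We write $X^\infty$ for the soluble residual. If $N$ is an $X$-module or a nilpotent normal subgroup of $X$, then $d_X(N)$ is the number of generators of the $X$-module $N/\Phi(N)$. Recall that a quasisimple group is $2$-generated, that its centre has rank at most $2$, and that $\Out(T)$ is soluble with $\rk(\Out(T))\leqs 3$ for $T$ simple.

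We quote two general theorems. The first is \cite[Theorem 2, Proposition 3.1]{BLS13}.

\begin{thm}\label{bls}
If $H$ is maximal in an almost simple group with socle $G_0$, then $d(H)\leqs 6$ and $d(H\cap G_0)\leqs 4$. If $G_0$ is sporadic, then $d(H)\leqs 3$.
\end{thm}

\begin{thm}\label{crown}
Let $d=d(X)\geqs 3$. Then $X$ has a quotient $\bar X$ with $d(\bar X)=d$ whose socle $\Sigma\cong A^k$ is a direct product of $k$ minimal normal subgroups. The socle contains its centralizer, and each normal subgroup of $\bar X$ contains $\Sigma$ or lies in $\Sigma$. Moreover, one of the following holds:
\begin{itemize}
\item[(i)] $A$ is non-abelian and $k\geqs 2d$;
\item[(ii)] $A$ has prime order, $\bar X=\Sigma$ and $k=d$;
\item[(iii)] $A$ is a non-trivial irreducible $\F_pX$-module, $\bar X=A^k\rtimes X/C_X(A)$ and $k\geqs (d-3)r+2$, where $r$ is the dimension of $A$ over $\End_X(A)$.
\end{itemize}
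\end{thm}

Here $\bar X$ is a crown-based power \cite[Theorem 1.4]{DVL}. The bound in (i) comes from the estimate $k>|A|^{d-2}/(2n|\Out(T)|)$ for $A=T^n$. That in (iii) comes from the formula $d=1+\lceil (k+h)/r\rceil$, where $h=\dim H^1(X/C_X(A),A)<r$. These facts are collected, with their sources, in \cite[Sections 2, 3]{LMT}.

\begin{lem}\label{conj}
Suppose $N\trianglelefteq X$ is generated by the $X$-conjugates of normal subgroups $R_1,\ldots,R_j$ of $N$. Then $d(X)\leqs d(X/N)+\sum d(R_i)$. If $N\trianglelefteq X$ is nilpotent, then $d(X)\leqs d(X/N)+d_X(N)$.
\end{lem}

\begin{proof}
Let $X_1$ be generated by the $R_i$ and lifts of generators of $X/N$. As $X=NX_1$, it contains every conjugate of each $R_i$, so $X_1=X$. For the second claim, factor out $\Phi(N)\leqs\Phi(X)$.
\end{proof}

\begin{lem}\label{rank}
\begin{itemize}
\item[(i)] If $E\trianglelefteq X$ is a central product of $e\geqs 0$ quasisimple groups, then
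$$d(X)\leqs\max\{2,\ e,\ s_2(X/E),\ 1+s_p(X/E)\ (p\text{ odd})\}.$$
\item[(ii)] If $Q\trianglelefteq X$ is a $p$-group and $Z/Q\trianglelefteq X/Q$ is a $p'$-group, then
$$d(X)\leqs\max\{d(X/Q),\ d_X(Q)+2,\ d_X(Q)+d(X/Z)\}.$$
\end{itemize}
\end{lem}

\begin{proof}
Assume $d=d(X)\geqs 3$ and apply Theorem \ref{crown}.

(i) Assume $d>e$. If $A$ is non-abelian, then $X/E$ has a section $A^{k-e}$, so $s_2(X/E)\geqs d$. If $A$ is an abelian $p$-group, then $\bar E=1$, since otherwise $\bar E$ would properly contain $\Sigma$ and centralize it. So $X/E$ has a section $A^k$. Its rank is at least $d-1$, and at least $d$ if $p=2$.

(ii) We may assume $\bar Q\ne1$, so $A$ is a $p$-group and $\bar Q\leqs\Sigma$. If $\bar Z\leqs\Sigma$, then $\bar Z=\bar Q$ and $d\leqs d_X(Q)+d(X/Z)$. Otherwise $\bar Q=\Sigma$, so $k\leqs r\,d_X(Q)$ and $d\leqs d_X(Q)+2$.
\end{proof}

In the next two lemmas, $M$ is a maximal subgroup of an arbitrary finite group $H$. If $K\trianglelefteq H$ is not contained in $M$, then $H=MK$ and $M/(M\cap K)\cong H/K$. We use this without comment.

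\begin{lem}\label{comp}
If $L\not\leqs M$ is a component of $H$, with normal closure $K$, then $d(M)\leqs d(H/K)+4+d(Z(L))$.
\end{lem}

\begin{proof}
We have $Z(K)\leqs\Phi(H)\leqs M$, and $M$ permutes the simple factors $T_1,\ldots,T_t$ of $K/Z(K)$ transitively. The group $R=(M\cap K)/Z(K)$ is maximal among the proper $M$-invariant subgroups of $K/Z(K)$.

If $R$ projects onto $T_1$, it is a direct product of diagonal subgroups, permuted transitively by $M$. Then $M\cap K$ is generated by the conjugates of $Z(L)$ and of one quasisimple normal subgroup, and Lemma \ref{conj} applies.

Otherwise $R=R_1\times\cdots\times R_t$, where $R_1$ is maximal among the proper $N_M(T_1)$-invariant subgroups of $T_1$. If $R_1\neq1$, then $\mathrm{Aut}_M(T_1)$ is maximal in the almost simple group $\mathrm{Aut}_H(T_1)$ and meets $T_1$ in $R_1$. So $d(R_1)\leqs4$ by Theorem \ref{bls}. Now apply Lemma \ref{conj} to the subgroup $M\cap L$.
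\end{proof}

\begin{lem}\label{comm}
Let $V$ be a finite $H$-module, let $g\in H\setminus M$ and put $K=\langle g^H\rangle$. Then $[V,g]$ generates $[V,K]$ as an $M$-module.
\end{lem}

\begin{proof}
Let $U$ be the $M$-module generated by $[V,g]$. Since $[U,g]\leqs U$, it is invariant under $\langle M,g\rangle=H$. Now $g$, and hence $K$, acts trivially on $V/U$.
\end{proof}

From now on $M<H<G$ are as in Theorem \ref{main}. Call $H$ \emph{small} if it has at most $12$ components, $s_2(H/E(H))\leqs12$, and $s_p(H/E(H))\leqs11$ for all odd $p$. For example, $H$ is small if it is almost simple. Theorem \ref{bls} and Lemmas \ref{comp} and \ref{rank}(i) give the following reduction.

\begin{cor}\label{small}
If $E(H)\not\leqs M$, or if $H$ is small, then $d(M)\leqs12$.
\end{cor}

\begin{lem}\label{local}
Let $P\trianglelefteq H$ be nilpotent and let $K/P\trianglelefteq H/P$ be quasisimple, with $\rk(H/K)\leqs\rho$ and $d(Z(K/P))\leqs z$. Suppose $P$ is abelian of rank at most $b$, or has at most $b$ chief factors under $K$. Let $g\in K$ be non-central modulo $P$, let $V_i$ be the factors of an $H$-invariant series of $P/\Phi(P)$, and suppose
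$$\sum_i\big(d([V_i,g])+d(V_i/[V_i,K])\big)\leqs a.$$
Then $d(M)\leqs\rho+\max\{b+2,\ a+4+z\}$.
\end{lem}

\begin{proof}
If $P\not\leqs M$, then $M\cap P$ is normal in $H$, and $M$ acts irreducibly on the $H$-chief factors in $P$. So if $P\not\leqs M$, or if $K\leqs M$, then $d_M(M\cap P)\leqs b$ and $d(MP/P)\leqs\rho+2$. In the remaining case some conjugate of $g$ lies outside $M$. Then $d_M(P)\leqs a$ by Lemma \ref{comm}, and $d(M/P)\leqs\rho+4+z$ by Lemma \ref{comp}.
\end{proof}

Now let $W=Y\wr S_t$ with $t\geqs3$. Then $W'=B\rtimes A_t$, where
$$B=\{(y_1,\ldots,y_t)\in Y^t : y_1\cdots y_t\in Y'\}.$$
Say that $H$ has \emph{wreath shape over $Y$} if it has a normal subgroup $K=W'/Z_0$, with $Z_0$ central in $W$, such that $\rk(H/K)\leqs8$ and the action of $K$ on $W$ extends to an action of $H$ permuting the $t$ factors. The stabilizer of a factor then induces a group $\Lambda$ of automorphisms of $Y$.

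\begin{lem}\label{wreath}
Suppose $H$ has wreath shape over $Y$, and
\begin{itemize}
\item[(a)] $Y^\infty=E(Y)$, $d(Y)\leqs2$, $d(Y')\leqs3$, and $d(X)\leqs5$ whenever $Y^\infty\leqs X\leqs Y'$;
\item[(b)] each $\Lambda$-chief factor of $Y/Y^\infty$ centralized by $Y$ has prime order.
\end{itemize}
Then $d(M)\leqs12$.
\end{lem}

\begin{proof}
We use the same names for subgroups of $W'$ and their images in $K$. By Corollary \ref{small} we may assume $(Y^\infty)^t\leqs M$. The image of $M$ in $S_t$ is $A_t$, $S_t$ or a maximal subgroup of one of these.

\emph{Case 1: $B\leqs M$.} If $t\geqs5$, some $M$-orbit of pairs $\{i,j\}$ is the edge set of a connected graph on $\{1,\ldots,t\}$. Indeed, any pair will do if $M$ is primitive. Otherwise the image of $M$ is the full stabilizer of a subset or block system, and we take a pair meeting two parts. If $t\leqs4$, two orbits suffice.

For one pair from each chosen orbit, take the elements with $y$ in position $i$, $y^{-1}$ in position $j$ and $1$ elsewhere, where $y$ runs over two generators of $Y$. Together with lifts of generators of $M/B$, they generate a subgroup $M_1$. For each edge $\{i,j\}$, the group $M_1$ has a subgroup $D_{ij}\leqs B$ supported on $\{i,j\}$ and projecting onto both coordinates. For adjacent edges, $[D_{ij},D_{jl}]$ is the $j$th copy of $Y'$. The subgroups $D_{ij}'$ then show that $(Y')^t\leqs M_1$, and by connectedness the $D_{ij}$ generate $B$ modulo $(Y')^t$. Hence $M_1=M$.

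Thus $d(M)\leqs d(M/B)+2$ if $t\geqs5$, and $d(M)\leqs d(M/B)+4$ if $t\leqs4$. If $K\leqs M$, then $M$ is transitive on pairs and one orbit suffices for every $t$, so $d(M)\leqs(8+2)+2$. If $K\not\leqs M$, then $d(M/B)\leqs 6+4$ for $t\geqs5$ by Lemma \ref{comp}, and $d(M/B)\leqs 6+2$ for $t\leqs4$.

\emph{Case 2: $B\not\leqs M$.} Take a $\Lambda$-chief series $Y^\infty=X_0<\cdots<X_m=Y$ through $Y'$, put $B_j=B\cap X_j^t$, and let $j$ be least with $B_j\not\leqs M$. Then $H=MB_j$, and $U=(M\cap B_j)/B_{j-1}$ comes from an $H$-submodule of $V^t$, where $V=X_j/X_{j-1}$. The groups $M$ and $H$ have the same image in $\mathrm{Aut}(V^t)$.

If $Y$ acts non-trivially on $V$, then the $t$ summands have no common $B$-constituent, so $V^t$ is irreducible. Otherwise $V^t$ is the permutation module for $A_t$ over a prime field, all of whose submodules are cyclic. In either case $d_M(U)\leqs1$.

If $X_{j-1}\leqs Y'$, then $B_{j-1}=X_{j-1}^t$ adds at most $5$ generators in Lemma \ref{conj}. Otherwise $(Y')^t$ adds at most $3$. The quotient $B_{j-1}/(Y')^t$ is the sum-zero submodule of $(X_{j-1}/Y')^t$ and adds at most $2$ more. So $d(M)\leqs d(H/B_j)+1+5\leqs12$.
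\end{proof}

\begin{remk}\label{Y}
Below, $Y$ will be a simple or symmetric group, an isometry group $\GL_a(q)$, $\GU_a(q)$, $\Sp_a(q)$ or $\mathrm O_a^\e(q)$, or a projective similarity group with simple socle. Conditions (a) and (b) hold in all these cases.

If $Y$ is insoluble, it has at most two components and $Y/Y^\infty$ is cyclic, $2^2$ or $D_8$, so (a) follows from Lemma \ref{rank}(i). If $Y$ is soluble, it is metacyclic or one of the $2$-generator groups
$$S_4,\ \GL_2(3),\ \Sp_2(3),\ \GU_2(3),\ \GU_3(2),\ \mathrm O_3(3),\ \mathrm O_4^+(2),\ \mathrm O_4^+(3).$$
For these, $Y'$ is $A_4$, $Q_8$, $\SL_2(3)$, $\SU_3(2)$, $3^2{:}2$ or $\SL_2(3)\circ\SL_2(3)$, which gives (a). The non-cyclic layers $2^2$, $3^2$, $2^4$ of these derived groups have no $Y$-central factor. Finally, $Y/Y'$ is non-cyclic only for orthogonal groups. It then has order $4$, and $\mathrm{SO}$, $\Omega$ or the isometry group gives a $\Lambda$-invariant subgroup of order $2$. This proves (b).
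\end{remk}

\section{Symmetric and alternating groups}\label{s:alt}

\begin{prop}\label{alt}
If $G_0=A_n$, then $d(M)\leqs12$.
\end{prop}

\begin{proof}
For $n=6$ every subgroup is small, so let $G=A_n$ or $S_n$ and apply the O'Nan--Scott theorem. If $H$ is $(S_k\wr S_t)\cap G$ or $(T^t.(\Out(T)\times S_t))\cap G$ with $t\geqs3$, it has wreath shape over $S_k$ or $T$, and Lemma \ref{wreath} applies. If $H=\mathrm{AGL}_m(p)\cap G$ and $\SL_m(p)$ is quasisimple, use Lemma \ref{local} with $g$ a transvection and $a=b=\rho=z=1$. In all other cases $H$ is almost simple, or $H/E(H)$ is a section of $S_4\wr S_2$, $\Out(T)\times S_2$, $\mathrm{AGL}_1(p)$ or $\mathrm{AGL}_2(3)$. So $H$ is small.
\end{proof}

\section{Sporadic groups}\label{s:spor}

\begin{prop}\label{spor}
If $G_0$ is sporadic or ${}^2F_4(2)'$, then $d(M)\leqs12$.
\end{prop}

We use the shapes of the maximal subgroups and the orders of centralizers, as given in \cite{Atlas} and completed in \cite{Wil,DLP}. No $p^{12}$ with $p\geqs5$ divides $|G|$. Only four socles allow $3^{12}$ to divide $|G|$, and for two of them, $\mathrm{Fi}_{23}$ and $\mathbb B$, the Sylow subgroup $3^{1+8}.[3^4]$ gives $s_3(G)\leqs 8+3$. Only twelve socles allow $2^{13}$ to divide $|G|$. The lists then show that if $H$ is not small, it has the form $P.L$ with $P=O_p(H)$, and one of the following holds:
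\begin{itemize}
\item[(a)] $G=\mathbb M$ or $\mathbb B$, and $H$ is $2^{1+24}.\mathrm{Co}_1$, $2^{1+22}.\mathrm{Co}_2$, $2^{10+16}.\Omega_{10}^+(2)$, $2^{9+16}.\Sp_8(2)$ or $[2^{30}].\Lin_5(2)$;
\item[(b)] $p=2$ and $H$ is in Table \ref{t1};
\item[(c)] $p=2$ and $G_0$ is $\mathrm{Suz}$, $\mathrm{Ru}$, $\mathrm{HN}$, $\mathrm{Th}$, $\mathrm{Co}_2$, $\mathrm{Co}_1$, $\mathrm J_4$, $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$ or $\mathrm{Fi}_{24}'$;
\item[(d)] $p=3$ and $H\cap G_0$ is in Table \ref{t2}.
\end{itemize}
Put $V=P/\Phi(P)$ and $n=\dim V$. For a $p'$-element $y\in H$ put $c(y)=\log_p|C_P(y)|$. The bounds on $c$ in the tables come from $|C_P(y)|\leqs|C_G(y)|_p/|C_L(y)|_p$.

\begin{table}[ht]
$$\begin{array}{llcccc}\hline
G&H=P.(L_1\times L_2)&|y|&c(y)\leqs&|x|&c(x)\leqs\\ \hline
\mathbb M&2^{2+11+22}.(\mathrm M_{24}\times S_3)&23&2&3&11\\
\mathbb M&2^{5+10+20}.(\Lin_5(2)\times S_3)&31&0&3&11\\
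\mathbb B&2^{2+10+20}.(\mathrm M_{22}{:}2\times S_3)&11&2&3&10\\
\mathbb M&2^{3+6+12+18}.(\Lin_3(2)\times 3S_6)&7&6&15&6\\
\mathbb B&[2^{35}].(\Lin_3(2)\times S_5)&7&5&5&7\\ \hline
\end{array}$$
\caption{Case (b); here $y$ maps into $L_1'$ and $x$ into $L_2'$}\label{t1}
\end{table}

\begin{table}[ht]
$$\begin{array}{llcccc}\hline
G_0&H\cap G_0&n\leqs&|y|&c(y)\leqs&k'\leqs\\ \hline
\mathrm{Fi}_{24}'&3^7.\Omega_7(3)&7&13&2&6\\
&3^{1+10}{:}\Un_5(2){:}2&10&11&1&5\\
&3^{2+4+8}.(A_5\times2A_4).2&14&5&4&2\\
&[3^{13}]{:}(\Lin_3(3)\times2)&13&13&2&2\\
\mathbb M&3^8.\PO_8^-(3).2&8&13&3&6\\
&3^{1+12}.2\mathrm{Suz}.2&12&13&3&4\\
&3^{2+5+10}.(\mathrm M_{11}\times2S_4)&15&11&2&3\\
&3^{3+2+6+6}{:}(\Lin_3(3)\times SD_{16})&15&13&3&2\\ \hline
\end{array}$$
\caption{Case (d); the number $k'$ is defined in the proof}\label{t2}
\end{table}

In the last two rows of Table \ref{t2} we have $|\Phi(P)|\geqs9$, since $P$ is non-abelian and $H$ normalizes no subgroup of order $3$. In (c), the abelian chief factors of $L$ have order at most $3$, and $H$ has an element $y$ of order $5$, $7$, $9$ or $15$ with $|C_G(y)|_2\leqs16$, so $c(y)\leqs4$. Moreover, in (c) one of the following holds:
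\begin{itemize}
\item[(c1)] $n\leqs12$, and $L/O_{2'}(L)$ is almost simple or $|L|_2\leqs2^6$;
\item[(c2)] $n\leqs15$ and $s_2(L)\leqs5$, where $L$ is $S_3\times X$ with $X\in\{S_5,A_7,A_8,3S_6\}$, or $\Lin_3(2)\times X$ with $X\in\{S_5,A_6,S_6\}$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{spor}]
In case (a) we apply Lemma \ref{local} with $\rho=z=0$, $b=6$ and $a=8$. In the first two groups $V$ is a section of the Leech lattice modulo $2$, and we take $g$ to be a sign change on an octad. In the next two, the composition factors of $P$ are natural and spin modules, with one trivial module for $\Sp_8(2)$. A long root element of $\Omega_{10}^+(2)$ gives the sum $2+4$, and a short root element of $\Sp_8(2)$ gives $1+2+4$. In the last group an element of order $31$ is self-centralizing, so the composition factors have dimension $5$ or $10$. A transvection has commutator space of dimension $1$ or $3$ on these. As $P$ is non-abelian, $n\leqs25$ and the sum is at most $7$.

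In cases (b)--(d), suppose $d(M)\geqs13$. Since $d(H)\leqs3$, Schreier's formula gives $|H:M|\geqs6$. Put $J=MP/P$ and apply Theorem \ref{crown} to $M$. We have $d(J)\leqs12$, because $L$ is small with $E(L)$ ignored (that is, $s_2(L)\leqs12$ and $s_\ell(L)\leqs11$ for odd $\ell$) or is almost simple modulo a cyclic normal subgroup. So $M\cap P$ has non-trivial image $A^m$ in $\bar M$, and $A$ is a $p$-group. Also $k\geqs12$, and $k\geqs13$ if $|A|=2$.

In (c) and (d), the order of $G$ forces $|A|=p$. In (b) we have $r=1$. For otherwise $k\geqs22$ and $s_2(G)\geqs44$, whereas $|\mathbb B|_2=2^{41}$, and $\mathbb M$ has Sylow subgroups of order $2^{46}$ and exponent $32$. Thus $M'$ always acts trivially on $A$. Put $k'=k-m$. Then
$$k'\leqs\min\{d(J),\,s_p(L)\}.$$
With Theorem \ref{bls}, this gives the last column of Table \ref{t2}. Similarly, $k'\leqs6$ in (c1) and $k'\leqs5$ in (c2).

If $P\not\leqs M$, then $J=L$, and the $M$-chief factors in $M\cap P$ are $H$-chief factors. As $y$ acts trivially on $A$, we get $k\leqs c(y)+d(H)\leqs9$, a contradiction. So $P\leqs M$, and $A^m$ is a quotient of $V$.

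Consider (b). Here $J$ contains $L_1'$ or $L_2$, so $y$ or $x$ acts trivially on $A$, and $m\leqs c(y)$ or $m\leqs c(x)$ accordingly. In the last two rows $s_2(L)$ is $5$ and $4$, so $k\leqs11$. In the first three rows, $|H:M|\geqs6$ forces $J=R\times S_3$ with $L_1'\not\leqs R$. Hence $k'\leqs d(R)+1\leqs5$. Now $A^m$ is a quotient of the $L$-module $V/[V,x]$, which has dimension at most $11$ and at most $c(y)\leqs 2$ composition factors centralized by $L_1'$. An involution of $L_1'$ outside $R$ has commutator space of at most half the dimension on each of the other factors. So $m\leqs6$ by Lemma \ref{comm}, and again $k\leqs11$.

Consider (c) and (d). For each conjugate $M_i$ of $M$, let $E_i\leqs V^*$ be the eigenspace of $M_i$ corresponding to $A$. Its dimension is at least $m$. If $M_1\neq M_2$, then $H=\langle M_1,M_2\rangle$ acts on $E_1\cap E_2$ by signs, so $y$ fixes this space and its dimension is at most $c(y)$. Since $M$ is not normal in $H$, it follows that
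$$2m\leqs n+c(y).$$
In (d) this gives $k\leqs11$ in every row.

In (c), the primitive group induced by $H$ on $H/M$ has non-abelian socle, as $|H:M|\geqs6$. So it is neither regular nor Frobenius, and there are distinct conjugates and an element $g\in(M_1\cap M_2)\setminus M_3$. Now $(E_1+E_2)\cap E_3$ is fixed by $\langle g,M_3\rangle=H$, whence
$$3m\leqs n+2c(y)\leqs n+8.$$
So $k\leqs6+6$ in (c1) and $k\leqs7+5$ in (c2). This contradicts $k\geqs13$.
\end{proof}

\section{Classical groups}\label{s:cla}

We adopt the usual conventions of \cite{KL} on dimensions, so that orthogonal groups have dimension at least $7$.

\begin{prop}\label{cla}
If $G_0$ is classical and $H$ is not parabolic, then $d(M)\leqs12$.
\end{prop}

\begin{proof}
Assume first that $G$ contains no triality automorphism and no exceptional graph automorphism of $\Sp_4(2^f)$. By \cite{Asch}, $H$ is almost simple or lies in one of the classes $\C_1,\ldots,\C_8$ described in \cite[Chapter 4]{KL}.

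Suppose $H\in\C_2\cup\C_7$ permutes $t\geqs3$ summands or tensor factors. Let $Y$ be the isometry group of a summand, or the projective similarity group of a tensor factor. Then $H$ normalizes $W=Y\wr S_t$. The projective similarity group is nilpotent modulo $G_0$, and $W'$ is the normal closure of $A_t=[A_t,S_t]$, so the image $K$ of $W'$ lies in $G_0$. Also $\rk(H/K)\leqs\rk(W/W')+3\leqs6$. Hence Lemma \ref{wreath} applies.

Suppose $H\in\C_6$. Then $H$ is small if the dimension is at most $3$. Otherwise Lemma \ref{local} applies with $P=r^{2m}$ the natural module for $K/P=\Sp_{2m}(r)'$ or $\Omega_{2m}^\pm(2)$. Take $g$ to be a transvection or a product of two, and $(a,b,\rho,z)=(2,1,4,1)$.

In every other class, $H$ has a normal subgroup with quotient of rank at most $3$ which, modulo scalars, lies in a cyclic extension of $Y_1\times Y_2$. Here each $Y_i$ is an isometry group or a projective similarity group, possibly trivial or over a different field. We have $s_2(Y_i/Y_i^\infty)\leqs4$ and $s_p(Y_i/Y_i^\infty)\leqs3$ for $p$ odd. So $H$ is small.

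In the two excluded cases, the shapes in \cite[Tables 8.14, 8.50]{BHR} show that $H$ is small. The closest cases have type $\mathrm O_2^\e(q)\wr S_4$, $\mathrm O_4^+(3)\wr S_2$ and $[2^9].\Lin_3(2)\leqs2^6.A_8$. There $s_2(H)$ is at most $8+3$, $9+2$ and $10+2$ respectively, the second term coming from $G/G_0$. (We use $s_2(S_8)=4$.)
\end{proof}

\section{Exceptional groups}\label{s:exc}

We regard $G_2(2)'$ and ${}^2G_2(3)'$ as classical groups.

\begin{prop}\label{exc}
If $G_0$ is exceptional and $H$ is not parabolic, then $d(M)\leqs12$.
\end{prop}

\begin{proof}
By \cite[Theorem 8]{LS}, $H$ is almost simple, or of the same type as $G$, or of maximal rank \cite[Tables 5.1, 5.2]{LSS}, or one of the local subgroups in \cite[Theorem 1]{CLSS}, or a bounded extension of a product of at most three simple groups by field automorphisms. Add the ranks of the layers outside $E(H)$ in these lists, allowing for field and graph automorphisms. This shows that $H$ is small, unless it is one of the following:
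\begin{itemize}
\item[(a)] the normalizer of a torus $(q\pm1)^\ell$ of rank $\ell\in\{6,7,8\}$;
\item[(b)] $2^{5+10}.\Lin_5(2)<E_8(p)$;
\item[(c)] the normalizer of $A_1(3)^\ell$ in $E_\ell(3)$, where $\ell\in\{7,8\}$.
\end{itemize}
Two entries need comment. For $\Un_3(2)^4<E_8(2)$ we have $s_3(\SU_3(2))=2$, so $s_3(H)\leqs8+2+1$. For the torus $(q^2+1)^4$ in $E_8(q)$, the relative Weyl group lies in $\GL_4(\mathbb C)$. Its $2$-subgroups are therefore monomial, and $s_2(H)\leqs4+(4+2)+1$.

In (a), apply Lemma \ref{local} with $P$ the torus, $K/P=W(E_\ell)'$ and $g$ a product of two reflections. Here $d([P,g])\leqs2$, and $P/[P,K]$ is cyclic because differences of roots span the root lattice. So we can take $a=3$, $b=\ell$ and $z=1$, with $\rho=3$ for $\ell=6$ and $\rho=2$ otherwise. In (b), a transvection gives $(a,b,\rho,z)=(4,2,0,0)$.

In (c), let $K$ be the central product of the $\ell$ groups $\SL_2(3)$, and let $P=O_2(K)$. Then $H$ permutes the factors as $\mathrm{AGL}_3(2)$ or $\Lin_3(2)$, and $s_2(H/K)\leqs8$. The module $P/\Phi(P)$ is irreducible and $|\Phi(P)|\leqs2^4$, so $d(M)\leqs6+4$ if $P\not\leqs M$. If $P\leqs M$, then $M$ has at most two orbits on the factors, so $d_M(P)\leqs4$. Lemma \ref{rank}(i) gives $d(M/P)\leqs10$ and $d(M/(M\cap K))\leqs8$. Now Lemma \ref{rank}(ii) gives $d(M)\leqs12$.
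\end{proof}

\section{Parabolic subgroups and Number Theory}\label{s:par}

Throughout this section $G_0$ is of Lie type over $\F_q$, where $q=p^f$, and $H\cap G_0$ is parabolic with unipotent radical $Q$. Put
$$V=Q/\Phi(Q),\qquad L=H/Q,\qquad J=MQ/Q,\qquad S=O^{p'}((H\cap G_0)/Q).$$
Let $Z$ be the centre of $(H\cap\mathrm{Inndiag}(G_0))/Q$, a normal $p'$-subgroup of $L$. The group $S$ is a central product of $a\leqs3$ groups of Lie type. If $c$ nodes are removed from the twisted Dynkin diagram, then $\rk(L/S)\leqs c+3$. We have $c\leqs2$, apart from one case with triality where $(a,c)=(1,3)$.

We write $X_\alpha$ for root subgroups. If $q>3$, the non-simple positive root subgroups lie in the derived group of the Sylow $p$-subgroup \cite{How}.

\subsection{Two lemmas on modules}

\begin{lem}\label{tensor}
Let $F/F_1$ be an extension of finite fields of degree $s$. Let $X$ and $Y$ be $FR$-modules for a finite group $R$, with $X$ absolutely irreducible. Then $X\otimes_FY$ is generated over $F_1R$ by $\lceil s\dim Y/\dim X\rceil$ elements.
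\end{lem}

\begin{proof}
An $F_1R$-module $N$ is $d$-generated if and only if $\dim\Hom(N,A)\leqs d\dim A$ for all irreducible $A$, with dimensions over $F_1$. Now
$$\Hom_{F_1R}(X\otimes Y,A)\cong\Hom_{FR}\big(X,\,Y^*\otimes(A\otimes_{F_1}F)\big),$$
and the right side has dimension at most $\dim Y\dim A/\dim X$ over $F$.
\end{proof}

\begin{lem}\label{irr}
Let $\SL(U)$ be quasisimple, where $U$ is a vector space over a finite field $F$, and let $R\leqs\Lambda\leqs\Gamma\mathrm L(U)$. Suppose $R$ is non-central in $\SL(U)$ and is maximal among its proper $\Lambda$-invariant subgroups. Then $R$ is absolutely irreducible or is the stabilizer of a subspace.
\end{lem}

\begin{proof}
If $\Lambda$ fixes a proper non-zero subspace, then $R$ is its stabilizer, by maximality. Otherwise Clifford's theorem shows that $D=\End_R(U)$ is semisimple and that $\Lambda$ permutes its simple factors transitively. Suppose $D\neq F$. The centralizer of $D$ in $\SL(U)$ is proper and non-central, hence not normal. So the normalizer of $D$ in $\SL(U)$ is proper. By maximality it equals $R$, and therefore centralizes $D$.

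However, if $D$ is non-commutative, it contains a non-central unipotent element. If $D$ is commutative, some element of $\GL(U)$ acts non-trivially on $D$, by a Galois automorphism or by permuting the factors. Its determinant can be made $1$ by an element centralizing $D$. Both cases give a contradiction.
\end{proof}

\subsection{Reductions}

If $Q\not\leqs M$, then $M\cap Q\trianglelefteq H$, and $M$ is irreducible on the $H$-chief factors in $Q$. There are at most $7$ of these if $G_0$ is classical or of type $E_\ell$ (see \cite{ABS} and the description below). In the other exceptional groups $|Q|\leqs q^{31}$, and each factor has order at least $q$, as one sees from the action of the Cartan subgroup on root subgroups. So $d(M)\leqs6+6$ in the first case and $d(M)\leqs6+31$ in the second.

From now on we assume $Q\leqs M$. Then $J$ is maximal in $L$ and $d(M)\leqs d_J(V)+d(J)$.

\begin{lem}\label{borel}
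Theorem \ref{main} holds if $H$ is a Borel subgroup.
\end{lem}

\begin{proof}
Outside part (iii) of the theorem, $G_0$ is $\Un_3(q)$, or it is $\Lin_3(q)$, $\Sp_4(2^f)$ or $G_2(3^f)$ and $G$ interchanges the two nodes. If $q\leqs3$ then $H$ is small, so let $q>3$. Let $T=(H\cap G_0)/Q$ and $T_1=J\cap T$. As $d(J)\leqs5$, it is enough to show that $d_J(V)\leqs7$.

For $\Un_3(q)$, the group $T$ acts on $V=\F_{q^2}$ as the scalars of order dividing $(q^2-1)/(3,q+1)$, and $|T:T_1|$ is $1$ or a prime at most $q+1$. So $T_1$ spans a field of order at least $(q+2)/3\geqs q^{1/3}$, and $d_J(V)\leqs6$.

In the other cases $V=X_\alpha\oplus X_\beta$, and $(\alpha,\beta)$ embeds $T$ in $(\F_q^\times)^2$ with index dividing $3$ and surjective projections. We may assume $T\not\leqs J$. Then $J$ interchanges the two summands, and $T/T_1$ is a chief factor of $L$, of prime exponent $\ell$ say. It suffices to show that $\alpha(T_1)$ spans a field of order at least $\sqrt q$.

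This is clear if $\ell\leqs\sqrt q+1$. Otherwise $\ell\geqs5$ and $f$ is odd, so $p$ has odd order modulo $\ell$ and is a square in $\F_\ell$. Now $L$ acts on $T/T^\ell=\F_\ell^2$ through scalars and one map that interchanges the axes and has a power of $p$ as its square. This map has two eigenlines, and $T_1/T^\ell$ is one of them. Neither is an axis, so $\alpha(T_1)=\F_q^\times$.
\end{proof}

Assume now that $H$ is not a Borel subgroup. We recall the structure of $V$ from \cite[\S4.1]{KL} and \cite{ABS}. For classical groups without triality there are four types.
\begin{itemize}
\item[I.] $G_0=\Lin_n(q)$ and $V=U\otimes W$, where $\dim U+\dim W=n$.
\item[II.] $G_0=\Lin_n(q)$ and $V=(U_1\otimes W)\oplus(U_2\otimes W^*)$, where $L$ interchanges the summands.
\item[III.] $H$ stabilizes a totally singular subspace $U$ and $W=U^\perp/U\neq0$. Then $V=U\otimes W$, except that symplectic groups with $q$ even have one further factor, the Frobenius twist $U^{(2)}$.
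\item[IV.] $U=U^\perp$, and $V$ consists of the alternating, symmetric or hermitian tensors on $U$.
\end{itemize}
Write $S=S_US_W$. Here $S_U$ is $\SL(U)$, or $\SL(U_1)\times\SL(U_2)$ in type II, and $S_W$ is the part acting on $W$. In types II and III, $Z$ induces on each factor of $V$ a group of scalars containing the squares in $\F_q^\times$, and these span $\F_q$. In type I it induces all $n$th powers, and all squares if $\dim U=\dim W$. In type IV it induces all squares, except that for orthogonal groups we can only count on fourth powers. These span a subfield of index at most $2$.

The remaining groups fall into two further types.
\begin{itemize}
\item[V.] $G_0=E_\ell(q)$, or $G_0=\PO_8^+(q)$ with triality. Then $V$ is spanned by the root subgroups of level $1$. It is irreducible under $L$ and is a sum of $c$ irreducible $S$-modules. Its dimension over $\F_q$ is at most $64$, at most $20$ for $E_6(q)$, and at most $8$ for $\PO_8^+(q)$.
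\item[VI.] $G_0$ is $G_2(q)$, $F_4(q)$, ${}^3D_4(q)$, ${}^2E_6(q)$ or ${}^2F_4(q)$. Then $|V|\leqs q^{31}$ and $a\leqs2$.
\end{itemize}

\begin{lem}\label{Sin}
Theorem \ref{main} holds if $S\leqs J$.
\end{lem}

\begin{proof}
We have $d(M)\leqs d_S(V)+2a+c+3$. In types I--IV, $V$ has at most two composition factors over $\F_pS$, unless it is the orthogonal module for a symplectic group $S$ in characteristic $2$. That module is spanned by one orbit of singular vectors. So $d_S(V)\leqs2$. If $a=3$, then $V$ is irreducible or a sum of two non-isomorphic irreducibles, so $d_S(V)=1$. In both cases $d(M)\leqs12$. In type V we have $d_S(V)\leqs c$, which gives $11$ for $\PO_8^+(q)$ and $13$ for $E_\ell(q)$.

In type VI we claim that $d_S(V)\leqs31$, so that $d(M)\leqs40$. This is clear if $q=p$, so let $q>3$. The natural map $QS\to V/[V,S]$ kills $S$ and the non-simple positive root subgroups. Each removed simple root is moved to a non-simple positive root by the reflection in an adjacent node, and this reflection is realized in $S$. Hence $V=[V,S]$. So every irreducible quotient of $V$ is a non-trivial $\F_pS$-module and has order at least $q$. The claim follows.
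\end{proof}

\subsection{The remaining case}

\begin{lem}\label{Sout}
Theorem \ref{main} holds if $S\not\leqs J$.
\end{lem}

\begin{proof}
First note that $Z\leqs J$. Otherwise $J$ would meet $(H\cap\mathrm{Inndiag}(G_0))/Q$ in a normal subgroup of $p'$-index, which contains $S$.

Let $K$ be the normal closure in $L$ of a factor of $S$ not contained in $J$, and put $\delta=d(L/KZ)\leqs6$. We claim that
$$d(J)\leqs12,\qquad d(J/Z)\leqs\delta+4.$$
If the factor is quasisimple, this is Lemma \ref{comp}. Otherwise it is a quotient of $\SL_2(2)$, $\SL_2(3)$, $\SU_3(2)$ or $\Sp_4(2)$, and $\rk(K)\leqs4$ gives the claim. The only exception is that $K$ may have three factors when $G_0=\PO_8^+(q)$, $q\leqs3$ and $Q=q^{1+8}$. There $H$ is small: $s_2(H)\leqs 8+4$ and $s_3(H)\leqs 8+3$.

By Lemma \ref{rank}(ii), it now suffices to prove that
\begin{equation}\label{goal}
d_J(V)+\delta\leqs8\ \text{ if $G_0$ is classical},\qquad d_J(V)\leqs32\ \text{ otherwise}.
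\end{equation}

\emph{Types V and VI.} Let $\alpha$ be a removed node, and let $e\leqs3$ be the exponent of $\mathrm{Inndiag}(G_0)/G_0$. On the field $X_\alpha/\Phi(X_\alpha)$, the group $Z$ induces all $e$th powers. For $q>3$ it therefore acts irreducibly, unless $G_0=E_6(4)$. These root subgroups generate $V$ over the Levi subgroup, which centralizes $Z$. So, apart from $E_6(4)$, each $Z$-composition factor of $V$ has order at least $q$; this is also trivially true for $q\leqs3$. In type VI it follows that $d_J(V)\leqs31$.

In type V, choose a root element $g=x_\beta(t)\in S\setminus J$. Then $[V,g]$ is spanned by the $X_\gamma$ of level $1$ for which $\gamma-\beta$ is a root. These are at most half of the root subgroups of level $1$. By Lemma \ref{comm}, $d_J(V)\leqs\frac12\dim V\leqs32$, or $d_J(V)\leqs20$ for $E_6(4)$. For $\PO_8^+(q)$ we get $d_J(V)\leqs4$. Here $K=S$, and $L/SZ$ is an extension of a cyclic group by a subgroup of $\Out(G_0)$, so $\delta\leqs4$.

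\emph{Types II and III, and type I with $1\neq S_U,S_W\trianglelefteq L$.} We show that $d_J(V)\leqs2$.

Suppose $J$ contains one of $S_U$ and $S_W$ (which may be trivial in types II and III). Choose a transvection or long root element $g\notin J$ in the other. Then $[V,g]$ is a copy of $W$, or $U\otimes[W,g]$ with $[W,g]$ of dimension at most $2$ over $\F_q$, or $U_1\oplus U_2$ in type II. Each of these is $2$-generated under $Z$ and the group contained in $J$, so Lemma \ref{comm} applies. For symplectic groups with $q$ even, we apply it to the two factors of $V$ separately and need one generator for each.

The group $S_W=\SU_3(2)$ is not generated by transvections. Here we use any $2$-element outside $J$, for which $[W,g]$ has dimension at most $2$ over $\F_4$. The argument is unchanged if $\dim U\geqs2$. If $\dim U=1$, then $G_0=\Un_5(2)$ and $H$ is small.

Suppose $J$ contains neither group. Then $JS_U=JS_W=L$, so $J\cap S$ projects onto both, and is absolutely irreducible on each tensor factor. In type I the two groups then have a common non-trivial quotient modulo centres, so $\dim U=\dim W$. Thus the scalars from $Z$ always span $\F_q$. Apply Lemma \ref{tensor}, with $X$ the larger tensor factor. It shows that each tensor product is cyclic, or $2$-generated in the unitary case. The module $U^{(2)}$, if present, is irreducible. So $d_J(V)\leqs2$.

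\emph{The other classical cases.} These are type I with $\dim W=1$, type I with $S_U$ and $S_W$ interchanged, and type IV. In each of them $K=S$. In the second case $\delta\leqs c+3=4$. In the other two, $L/SZ$ embeds in the metacyclic group $\mathrm{P}\Gamma\mathrm L(U)/\mathrm{PSL}(U)$, so $\delta\leqs2$. If $S$ is soluble, then $|V|\leqs p^4$ and \eqref{goal} holds. So assume $\SL(U)$ is quasisimple.

Let $R=J\cap S$. It is non-central, since $L/S$ is soluble, while a primitive group with a regular non-abelian minimal normal subgroup has insoluble point stabilizers (see \cite[\S4.7]{DM}). By the proof of Lemma \ref{comp}, the group induced by $R$ on $U$ is either $\SL(U)$ or satisfies the hypothesis of Lemma \ref{irr}. So $U$ has at most two composition factors under $R$, and they are absolutely irreducible. The same is true of $W$.

If $S_U$ and $S_W$ are interchanged, then $V$ has a series with at most four factors, each cyclic by Lemma \ref{tensor}. So $d_J(V)+\delta\leqs4+4$.

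In type IV, $V$ has a series with at most three factors that are quotients of tensor products as in Lemma \ref{tensor}, with $s\leqs2$ and $\dim Y\leqs\dim X$. For symplectic groups with $q$ even we have $s=1$, and there are at most two further factors, from $U^{(2)}$. So $d_J(V)+\delta\leqs6+2$.

Finally, suppose $V=U$, of dimension $n-1\geqs2$. If $R$ is the stabilizer of a subspace, it is transitive on the vectors outside that subspace, so $V$ is cyclic. Otherwise $R$ is absolutely irreducible. Let the scalars from $Z$ span a subfield $F_1$ of index $s$ in $\F_q$. They include all $n$th powers, so
$$2^s-1\leqs\frac{q-1}{|F_1|-1}\leqs n.$$
Hence $s\leqs n-1$, and $V$ is cyclic by Lemma \ref{tensor}. This proves \eqref{goal}.
\end{proof}

Theorem \ref{main} follows from Propositions \ref{alt}, \ref{spor}, \ref{cla} and \ref{exc} and Lemmas \ref{borel}, \ref{Sin} and \ref{Sout}.

\begin{proof}[Proof of Corollary \ref{primes}]
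By Theorem \ref{main} and the reductions above, we need only consider part (iii) with $Q\leqs M$. Here $V=\F_q$, and the Cartan subgroup $T$ acts as a subgroup of index at most $2$ in $\F_q^\times$. The index of $J\cap T$ in $T$ is $1$ or a prime $\ell$. Let $J\cap T$ span $\F_{q_1}$, where $q=q_1^s$. Then $d(M)\leqs s+4$, and $N=(q_1^s-1)/(q_1-1)$ divides $2$ or $2\ell$. Suppose $s>2$. If $s$ were composite, $N$ would be a product of two integers greater than $2$, which is impossible. So $s$ is an odd prime, $N$ is odd, and $N=\ell$ is prime.

Conversely, let $s$ be an odd prime with $N=(q_1^s-1)/(q_1-1)$ prime. In $\Lin_2(q_1^s)$, the Borel subgroup has a subgroup $M=QT_1$ of index $N$, and it is the only maximal subgroup containing $M$. So $M$ is second maximal. As $T_1$ acts on $Q$ by scalars from $\F_{q_1}$, we have $d(M)\geqs s$.
\end{proof}

\end{document}
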